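\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title[A Harnack inequality for semi-convex solutions]{A Harnack inequality for semi-convex solutions of the special Lagrangian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mooney and Shankar on the analyticity of semi-convex viscosity solutions to the special Lagrangian equation, including the sharp exponential derivative bounds. We show that every pure second derivative of the Legendre--Lewy transform obeys Harnack's inequality. Integrating along a line segment then gives the regularity and the estimate at the same time.
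\end{abstract}

\maketitle

\section{Introduction}

This note concerns the special Lagrangian equation
\begin{equation}\label{eq}
F(D^2u):=\sum_{i=1}^n\tan^{-1}\lambda_i=\Theta
\end{equation}
for a function $u$ of $n\ge2$ variables with Hessian eigenvalues $\lambda_i$. Harvey and Lawson \cite{HL} introduced it as the condition for the graph of $Du$ to be calibrated, and hence volume minimizing.

\smallskip
Viscosity solutions of \eqref{eq} are analytic when $|\Theta|\ge(n-2)\pi/2$, by the estimates of Wang and Yuan \cite{WY2}, and when they are convex, by Chen, Shankar and Yuan \cite{CSY}. At the remaining, subcritical phases, semi-convex solutions can be singular \cite{NV,WY1,MSa}. Mooney and Shankar found exactly how much semi-convexity restores regularity. Our purpose is to give a short proof of their theorem.

\begin{thm}[Regularity, {\cite[Theorem 1.1]{MSh}}]\label{thm:reg}
Suppose that $-(n-2)\pi/2<\Theta<\pi/2$, and put
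\[
\theta:=\frac{\pi/2-\Theta}{n-1}\in(0,\pi/2).
\]
Every viscosity solution $u$ of \eqref{eq} in $B_1\subset\re^n$ for which $u+\frac12\tan(\theta)|x|^2$ is convex is analytic in $B_1$, and obeys
\begin{equation}\label{bound}
|D^ku(0)|\le e^{C(n,k,\Theta)\left(1+\|Du\|_{L^\infty(B_1)}\right)},\qquad k\ge2.
\end{equation}
\end{thm}

Examples in \cite{MSh} show that the hypotheses and the exponential dependence are sharp. For later results under weaker semi-convexity and additional regularity assumptions, see Fan \cite{F}.

\smallskip
The proof in \cite{MSh} has three parts. First, the gradient graph is rotated, and the new potential is shown to be analytic. Second, vertical tangents of the original graph are excluded by a constant rank argument and Alexandrov's theorem. Third, \eqref{bound} is proved by a separate argument. It combines the weak Harnack inequality with a covering lemma for curves, a volume bound for the rotated domain, Vitali's lemma, and an integral bound for the Hessian.

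\smallskip
We keep the first part, in a shorter form, and replace the other two by one inequality. Let $w$ be the Legendre transform of $u$ plus a quadratic, normalized so that $0\le D^2w\le I$. We need a positive lower bound for $D^2w$. Since $w$ solves a concave equation, $w_{11}$ is a subsolution of the linearized equation and $h=\sum_{i\ge2}(1-w_{ii})$ is a supersolution. The main observation is that
\[
w_{11}\le h\le Cw_{11}
\]
at every point, in any orthonormal coordinates. Thus \emph{each pure second derivative of $w$ satisfies Harnack's inequality} (Proposition \ref{prop:harnack}). Now along any ray from its minimum, $w$ rises by $1/2$ within distance $C(1+\|Du\|_{L^\infty})$. Until it has done so, the ray stays well inside the region where the equation holds. So the second derivative of $w$ along the ray cannot start out more than exponentially small, and this proves the theorem. Working on rays also gives the linear exponential Hessian bound at supercritical phases, which is left conditional in \cite[Remark 3.9]{MSh}; see Remark \ref{rem:super}.

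\smallskip
Several ingredients are taken from earlier work. The transform is a form of the Lewy--Yuan rotation \cite{Y1,Y2}, which was extended to viscosity solutions in \cite{CSY}. Rotating to the critical phase is the method of \cite{Y2}, and our angle $(\pi-\Theta)/n$ is the one in Ogden and Yuan \cite{OY}. That the hypotheses of Theorem \ref{thm:reg} make the transform a solution even over singular points of $u$ is a key observation of \cite{MSh}, which we reprove in Lemma \ref{lem:touch}. The function $h$ is a smooth, fixed-frame version of the eigenvalue sum used in \cite{MSh}. Weak Harnack inequalities are used for Hessian eigenvalues in \cite{SW}, and along chains of balls in rotated coordinates in \cite{D,MSh}. What we add is the two-sided comparison above, the resulting Harnack inequality, and the argument on rays.

\smallskip
Section \ref{sec:prelim} lists the standard results that we quote and sets up the transform. Section \ref{sec:proof} contains the proof.

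\section{Preliminaries}\label{sec:prelim}

Matrices are symmetric, and $A\cdot B:=\tr(AB)$. Positive constants that depend only on $n$ and $\Theta$ are called universal, and are denoted by $c$ or $C$.

\subsection{Viscosity solutions and elliptic estimates}\label{sec:tools}

Viscosity solutions are defined by touching locally with quadratic polynomials \cite[Proposition 2.4]{CC}. Besides the classical linear theory, we use three facts.

\begin{enumerate}
\item[(A)] \emph{Convexity} (\cite[Lemma 2.1 and Step 3]{Y2}, building on \cite{CNS}). The set of matrices $\{F\ge(n-2)\pi/2\}$ is convex.

\item[(B)] \emph{Evans--Krylov} (\cite[Theorem 6.6]{CC}). If $H$ is concave and uniformly elliptic, then a viscosity solution of $H(D^2v)=0$ in $B_2$ is $C^{2,\alpha}$, and $\|v\|_{C^{2,\alpha}(B_1)}\le C(\|v\|_{L^\infty(B_2)}+|H(0)|)$. A $C^{2,\alpha}$ solution of an analytic, uniformly elliptic equation has Schauder estimates of all orders, and is analytic \cite{Mo}.

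\item[(C)] \emph{Krylov--Safonov} (\cite[Theorem 4.3]{CC}). A nonnegative solution of a uniformly elliptic equation $a_{ij}v_{ij}=0$ in $B_2$ satisfies $\sup_{B_1}v\le C\inf_{B_1}v$.
\end{enumerate}
In (B) and (C), $\alpha$ and $C$ depend only on $n$ and the ellipticity constants.

\subsection{The Legendre transform}\label{sec:leg}

Set
\[
\psi:=\frac{\pi-\Theta}{n}=\frac{\pi/2+(n-1)\theta}{n}\in(\theta,\pi/2),\qquad K:=\tan\psi,\qquad \delta:=K-\tan\theta>0.
\]
Until the last step of the proof, $u$ satisfies the hypotheses of Theorem \ref{thm:reg} in $B_5$. Let
\[
U:=\delta^{-1}\big(u+K|x|^2/2\big).
\]
Then $U-|x|^2/2$ is convex, and $F(\delta D^2U-KI)=\Theta$ in the viscosity sense. After subtracting an affine function from $u$, we have $U\ge U(0)=0$. Define
\[
w(y):=\max_{|x|\le4}\big(x\cdot y-U(x)\big),\qquad y\in\re^n.
\]
The function $w$ is convex. So is $|y|^2/2-w$, since it is the minimum over $x\in\overline{B_4}$ of the jointly convex function $U(x)-|x|^2/2+|x-y|^2/2$. Hence $w\in C^{1,1}$ and $0\le D^2w\le I$. Any maximizer $x$ is a subgradient of $w$ at $y$, so for $x\in\overline{B_4}$,
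\begin{equation}\label{young}
U(x)+w(y)\ge x\cdot y,\qquad\text{with equality exactly when }x=Dw(y).
\end{equation}
The equation for $w$ will hold in the open set
\[
\Omega:=\{|Dw|<4\}.
\]
We have $w\ge w(0)=0$, and therefore $0\le w(y-Dw(y))\le w(y)-|Dw(y)|^2/2$. Thus $|Dw|\le1$ wherever $w\le1/2$. As $Dw$ is $1$-Lipschitz,
\begin{equation}\label{room}
w(y)\le1/2\quad\Longrightarrow\quad\overline{B_2(y)}\subset\Omega.
\end{equation}

\subsection{The transformed operator}

For $t>0$,
\begin{equation}\label{angle}
\tan^{-1}(t-K)+\tan^{-1}\Big(\frac{1+K^2}{t}-K\Big)=\frac\pi2-\psi,
\end{equation}
because the left side has derivative zero and tends to $\pi/2-\psi$ as $t\to\infty$. Put $b:=(1+K^2)/\delta$ and
\[
G(N):=F(bN-KI)-(n-2)\pi/2.
\]
Summing \eqref{angle} over the eigenvalues $t$ of $\delta N^{-1}$ gives
\begin{equation}\label{dual}
G(N)=\Theta-F(\delta N^{-1}-KI)\qquad\text{for }N>0.
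\end{equation}
In particular, $G(I)=\Theta+n\theta>0$. For a unit vector $\xi$, let $P_\xi:=I-\xi\otimes\xi$. Letting $N\downarrow P_\xi$ in \eqref{dual}, we get $G(P_\xi)=\Theta-\pi/2+(n-1)\theta=0$. That is,
\begin{equation}\label{proj}
P_\xi\in\Sigma:=\{M:\ 0\le M\le I,\ G(M)=0\}\qquad\text{for all }|\xi|=1.
\end{equation}
This is where the exact value of $\theta$ matters.

For $M\in\Sigma$, the matrix $A_M:=DG(M)=b\,(I+(bM-KI)^2)^{-1}$ satisfies $cI\le A_M\le CI$. The set $\{G\ge0\}$ is convex by (A). Differentiating $G$ at $M$ along the segment from $M$ to $N$ gives
\begin{equation}\label{tangent}
A_M\cdot(N-M)\ge0\qquad\text{whenever }M\in\Sigma\text{ and }G(N)\ge0.
\end{equation}

\section{Proof of Theorem \ref{thm:reg} (Regularity)}\label{sec:proof}

\subsection{The transform is an analytic solution}

\begin{lem}[Touching]\label{lem:touch}
Let a quadratic $Q$ with Hessian $N$ touch $w$ at $y_0\in\Omega$. If it touches from above, then $G(N)\ge0$. If it touches from below, then $N\le M$ for some $M\in\Sigma$.
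\end{lem}

\begin{proof}
Let $x_0:=Dw(y_0)=DQ(y_0)\in B_4$. When $N>0$, the function $Q^*(x):=\max_y(x\cdot y-Q(y))$ is a quadratic with Hessian $N^{-1}$, and $Q^*(x_0)=U(x_0)$ by \eqref{young}.

\smallskip
\textbf{Step 1 (from above).} Here $N\ge0$. By adding $\ep|y-y_0|^2$ to $Q$ and letting $\ep\to0$ at the end, we may assume that $N>0$. For $x$ near $x_0$, the maximum defining $Q^*(x)$ is attained at a point $y$ near $y_0$, so
\[
Q^*(x)=x\cdot y-Q(y)\le x\cdot y-w(y)\le U(x).
\]
Thus $Q^*$ touches $U$ from below at $x_0$, and $G(N)\ge0$ by \eqref{dual}.

\smallskip
\textbf{Step 2 (from below).} Here $N\le I$. If $N$ has a unit eigenvector $\xi$ with nonpositive eigenvalue, take $M=P_\xi$. Otherwise $N>0$. Choose $r>0$ with $Q\le w$ on $\overline{B_r(y_0)}$. For $x$ near $x_0$, the function $y\mapsto x\cdot y-Q(y)$ is strictly smaller on $\pd B_r(y_0)$ than at $y_0$, hence so is $y\mapsto x\cdot y-w(y)$. The latter therefore has a critical point $y\in B_r(y_0)$, and \eqref{young} gives
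\[
U(x)=x\cdot y-w(y)\le x\cdot y-Q(y)\le Q^*(x).
\]
Thus $Q^*$ touches $U$ from above at $x_0$, and $G(N)\le0$ by \eqref{dual}. Since $G(I)>0$, the segment from $N$ to $I$ contains the required $M$.
\end{proof}

\begin{prop}[Regularity of the transform]\label{prop:smooth}
In $\Omega$, the function $w$ is analytic and $D^2w\in\Sigma$. Moreover, $|D^kw(0)|\le C(n,k,\Theta)$ for all $k$.
\end{prop}

\begin{proof}
The operator $H(N):=\min_{M\in\Sigma}A_M\cdot(N-M)$ is concave and uniformly elliptic, with universal constants, and $|H(0)|\le C$. By Lemma \ref{lem:touch} and \eqref{tangent}, $w$ is a viscosity solution of $H(D^2w)=0$ in $\Omega$. So $w$ is locally $C^{2,\alpha}$ by (B). Lemma \ref{lem:touch} also shows that $w$ is a viscosity solution of $G(D^2w)=0$, which therefore holds classically. Since $G$ is analytic, $B_2\subset\Omega$, and $0\le w\le2$ in $B_2$, the remaining claims follow from (B).
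\end{proof}

\subsection{A Harnack inequality for second derivatives}

\begin{prop}[Harnack]\label{prop:harnack}
There is a universal $C_0\ge1$ such that, whenever $\overline{B_2(z)}\subset\Omega$ and $|\xi|=1$,
\[
\sup_{B_1(z)}w_{\xi\xi}\le C_0\inf_{B_1(z)}w_{\xi\xi}.
\]
\end{prop}

\begin{proof}
Choose orthonormal coordinates with $\xi=e_1$, and let
\[
h:=\sum_{i\ge2}(1-w_{ii}),\qquad Lv:=A_{D^2w}\cdot D^2v.
\]

\textbf{Step 1 ($Lw_{11}\ge0\ge Lh$).} Fix $y_0\in\Omega$ and let $M=D^2w(y_0)$. By \eqref{tangent}, the function $y\mapsto A_M\cdot(D^2w(y)-M)$ is nonnegative, and it vanishes at $y_0$. Its pure second derivatives at $y_0$ are therefore nonnegative. This says that $Lw_{ii}(y_0)\ge0$ for every $i$.

\smallskip
\textbf{Step 2 ($w_{11}\le h\le Cw_{11}$).} Let $M=D^2w$ at any point of $\Omega$. Let $a>0$ be the largest eigenvalue of $A_M$, with unit eigenvector $\eta$. By \eqref{proj}, \eqref{tangent} and $I-M\ge0$,
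\[
0\le A_M\cdot(P_\eta-M)=A_M\cdot(I-M)-a\le a\big(\tr(I-M)-1\big)=a\,(h-w_{11}).
\]
For the other inequality we exchange the roles of $M$ and the projection. With $P=P_{e_1}$ we have $A_P=\operatorname{diag}(a_0,a_1,\dots,a_1)$ for universal $a_0,a_1>0$, so
\[
0\le A_P\cdot(M-P)=a_0w_{11}-a_1h.
\]

\textbf{Step 3 (comparison with a solution).} The coefficients of $L$ are smooth, with universal ellipticity constants. Solve $Lv=0$ in $B_2(z)$ with $v=w_{11}$ on $\pd B_2(z)$. By Steps 1 and 2 and the maximum principle,
\[
0\le w_{11}\le v\le h\le Cw_{11}\qquad\text{in }B_2(z).
\]
Applying (C) to $v$ finishes the proof.
\end{proof}

\subsection{Regularity and the effective estimate}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Let $R:=1+\max_{\overline{B_1}}U\ge1$.

\smallskip
\textbf{Step 1 (integration along a ray).} Fix a unit vector $\xi$, and let $f(t):=w(t\xi)$. Then $f(0)=f'(0)=0$, and $f(R)\ge R-U(\xi)\ge1$ by \eqref{young}. Let $T\in(0,R)$ be the first time at which $f=1/2$. By \eqref{room}, Proposition \ref{prop:harnack} applies at every point $t\xi$ with $0\le t\le T$. Using it at most $R+1$ times gives $f''\le C_0^{R+1}f''(0)$ on $[0,T]$. Integrating twice,
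\[
\tfrac12=f(T)\le\tfrac12R^2\,C_0^{R+1}\,w_{\xi\xi}(0).
\]
Since $\xi$ is arbitrary,
\begin{equation}\label{lower}
D^2w(0)\ge e^{-CR}I.
\end{equation}

\textbf{Step 2 (inversion).} By \eqref{lower} and $Dw(0)=0$, the map $Dw$ has an analytic inverse $Y$ near $0$. By \eqref{young}, $U(x)=x\cdot Y(x)-w(Y(x))$ there. So $U$ is analytic near $0$, with $DU=Y$ and
\[
D^2U=(D^2w)^{-1}\circ DU.
\]
Differentiating repeatedly expresses $D^kU(0)$ as a polynomial, depending only on $n$ and $k$, in the entries of $(D^2w(0))^{-1}$ and of $D^jw(0)$ for $3\le j\le k$. From \eqref{lower} and Proposition \ref{prop:smooth} we conclude that $u=\delta U-K|x|^2/2$ is analytic near $0$, and that $|D^ku(0)|\le e^{C(n,k,\Theta)R}$ for $k\ge2$.

\smallskip
\textbf{Step 3 (scaling).} Now let $u$ be given in $B_1$, as in the theorem. For $x_0\in B_1$ and $r=(1-|x_0|)/5$, the function $r^{-2}u(x_0+rx)$ satisfies the same hypotheses in $B_5$. Hence $u$ is analytic near every $x_0$. When $x_0=0$, both the Lipschitz constant of the rescaled function and the slope of the affine function subtracted from it in Section \ref{sec:leg} are at most $5\|Du\|_{L^\infty(B_1)}$. So $R\le C(1+\|Du\|_{L^\infty(B_1)})$, which gives \eqref{bound}.
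\end{proof}

\begin{rem}[Supercritical phases]\label{rem:super}
The argument on rays also proves \eqref{bound} with $k=2$ for every smooth solution with $\Theta=(n-2)\pi/2+\ep$, $0<\ep<\pi$. The bound indicated in \cite[Remark 3.9]{MSh} has $\|Du\|_{L^\infty}^{n-1}$ in the exponent.

Indeed, \eqref{eq} now forces $D^2u\ge-\tan(\theta)I$ with $\theta:=\pi/2-\ep$. Take $\psi:=\pi/2-\ep/n$, and define $K,\delta,b,U,w,R,T$ as before. Then $w$ is smooth in $\Omega$, and \eqref{angle} gives $F(KI-bD^2w)=(n-2)\pi/2$. So the analogue of \eqref{tangent} holds for $-w$. As in Proposition \ref{prop:smooth}, we get $|D^3w|\le C$ on $B_1(t\xi)$ for $0\le t\le T$. As in Step 1 of Proposition \ref{prop:harnack}, $w_{\xi\xi}$ is a nonnegative \emph{super}solution of the linearized equation. The weak Harnack inequality \cite[Theorem 9.22]{GT} therefore gives, for a universal $p>0$,
\[
\|w_{\xi\xi}\|_{L^p(B_1(t\xi))}\le C\inf_{B_1(t\xi)}w_{\xi\xi},\qquad 0\le t\le T.
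\]
By Taylor's theorem, $w_{\xi\xi}(t_0\xi)=T^{-2}\ge R^{-2}$ for some $t_0\in(0,T)$. Hence $w_{\xi\xi}\ge R^{-2}/2$ on a ball of radius $cR^{-2}$ about $t_0\xi$. Applying the displayed inequality at $t=t_0,t_0-1,\dots$ and finally at $t=0$ yields \eqref{lower}, and with it the Hessian bound.
\end{rem}

\begin{thebibliography}{WY2}

\bibitem[CC]{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc. Colloq. Publ. 43, 1995.

\bibitem[CNS]{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian}, Acta Math. 155 (1985), 261--301.

\bibitem[CSY]{CSY} J. Chen, R. Shankar and Y. Yuan, \emph{Regularity for convex viscosity solutions of special Lagrangian equation}, Comm. Pure Appl. Math. 76 (2023), 4075--4086.

\bibitem[D]{D} Q. Ding, \emph{Liouville type theorems and Hessian estimates for special Lagrangian equations}, arXiv:1912.00604.

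\bibitem[F]{F} Z. Fan, \emph{Geometric regularity for semi-convex viscosity solutions to the special Lagrangian equation}, arXiv:2609.07458.

\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[HL]{HL} R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math. 148 (1982), 47--157.

\bibitem[MSa]{MSa} C. Mooney and O. Savin, \emph{Non $C^1$ solutions to the special Lagrangian equation}, Duke Math. J. 173 (2024), 2929--2945.

\bibitem[MSh]{MSh} C. Mooney and R. Shankar, \emph{Semi-convex viscosity solutions of the special Lagrangian equation}, arXiv:2510.17202.

\bibitem[Mo]{Mo} C. B. Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I}, Amer. J. Math. 80 (1958), 198--218.

\bibitem[NV]{NV} N. Nadirashvili and S. Vl\u{a}du\c{t}, \emph{Singular solution to special Lagrangian equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 1179--1188.

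\bibitem[OY]{OY} W. J. Ogden and Y. Yuan, \emph{A constant rank theorem for special Lagrangian equations}, arXiv:2405.18603.

\bibitem[SW]{SW} G. Sz\'ekelyhidi and B. Weinkove, \emph{Weak Harnack inequalities for eigenvalues and constant rank theorems}, Comm. Partial Differential Equations 46 (2021), 1585--1600.

\bibitem[WY1]{WY1} D. Wang and Y. Yuan, \emph{Singular solutions to special Lagrangian equations with subcritical phases and minimal surface systems}, Amer. J. Math. 135 (2013), 1157--1177.

\bibitem[WY2]{WY2} D. Wang and Y. Yuan, \emph{Hessian estimates for special Lagrangian equations with critical and supercritical phases in general dimensions}, Amer. J. Math. 136 (2014), 481--499.

\bibitem[Y1]{Y1} Y. Yuan, \emph{A Bernstein problem for special Lagrangian equations}, Invent. Math. 150 (2002), 117--125.

\bibitem[Y2]{Y2} Y. Yuan, \emph{Global solutions to special Lagrangian equations}, Proc. Amer. Math. Soc. 134 (2006), 1355--1358.

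\end{thebibliography}

\end{document}
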